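\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}{Question}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}\newcommand{\Err}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\proj}{proj}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A dimension-free version of the quantitative Jarn\'ik--Schmidt theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

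\begin{abstract}
Simmons proved that the $\kappa$-badly approximable $m\times n$ matrices form a set of Hausdorff codimension $\theta\kappa+o(\kappa)$, where $m$, $n$ and the norms are fixed and $\theta$ is explicit. We prove this formula uniformly in $m$, $n$ and the norms, for $\theta\kappa$ up to $\min\{m/10,\,n/10,\,c(m+n)/\log(m+n)\}$. For bounded $\theta\kappa$ in this range, the error is exponentially small in $m+n$. We also show that the formula does not extend to the whole range $\theta\kappa\le mn$: for linear forms and the max norm, the codimension never exceeds $(1+\eps)\log_2(1+\theta\kappa)+O_\eps(\log^2n)$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Notation}
Let $d=m+n$. Equip $\R^m$ and $\R^n$ with norms, both written $\|\cdot\|$, whose unit balls have volumes $V_\mu$ and $V_\nu$. For $\kappa>0$, let $B(\kappa)$ be the set of $m\times n$ matrices $A$ for which
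\[
\|Aq-p\|^m\|q\|^n\le\kappa
\]
has only finitely many solutions $(p,q)\in\Z^m\times(\Z^n\setminus\{0\})$. We write $\dim$ for Hausdorff dimension, with $\dim\emptyset=0$, and put
\[
\codim B(\kappa)=mn-\dim B(\kappa),\qquad \theta=\frac{V_\mu V_\nu}{2\zeta(d)}\frac{mn}{d}.
\]

\subsection{A brief history}
By theorems of Jarn\'ik and Schmidt \cite{Sch69}, $\codim B(\kappa)\to0$ as $\kappa\to0$. For $m=n=1$, Kurzweil \cite{Kur} found the order of decay and Hensley \cite{Hen} found the first two terms. In higher dimensions, after estimates of Weil \cite{Weil} and Broderick--Kleinbock \cite{BK}, Simmons \cite[Theorem 1.3]{Sim} proved that
\begin{equation}\label{simmons}
\codim B(\kappa)=\theta\kappa+o(\kappa)\qquad(\kappa\to0).
\end{equation}
Here $m$, $n$ and the norms are fixed. The proof uses mixing without a rate, and does not say how small $\kappa$ has to be. We know of no earlier version of \eqref{simmons} that is uniform in these data.

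\subsection{Main results}
Two questions suggest themselves.

\begin{quest}
Does \eqref{simmons} hold uniformly in $m$, $n$ and the norms?
\end{quest}
\begin{quest}
When $d$ is large, is $\codim B(\kappa)\sim\theta\kappa$ in the whole range $\theta\kappa\le mn$?
\end{quest}

The first answer is yes, and $\theta\kappa$ need not even be small.

\begin{theorem}\label{thmA}
There are absolute constants $c,C>0$ with the following property. Let $d\ge3$, let the norms be arbitrary, and suppose that
\[
\lambda:=\theta\kappa\le\min\Big\{\frac m{10},\ \frac n{10},\ \frac{cd}{\log d}\Big\}.
\]
Then
\[
|\codim B(\kappa)-\lambda|\le C\min\Big\{\lambda^2\log(2+1/\lambda),\ e^{-cd/(1+\lambda)}\Big\}.
\]
\end{theorem}

Thus in this range $\codim B(\kappa)/(\theta\kappa)\to1$ uniformly, both as $\lambda\to0$ and as $d\to\infty$. For example, for vectors and for linear forms,
\[
\dim B(\kappa)=mn-\theta\kappa+O(e^{-cd/2})\quad\text{whenever }V_\mu V_\nu\kappa\le1/5 .
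\]
This is the scale of the Minkowski--Hlawka theorem.

The second answer is no.

\begin{theorem}\label{thmB}
Let $m=1$, and use the absolute value on $\R$ and the max norm on $\R^n$, so that $2^{n-2}\le\theta\le2^n$. For every $\eps>0$ there is $C_\eps$ such that for all $n\ge2$ and all $\kappa>0$,
\[
\codim B(\kappa)\le(1+\eps)\log_2(1+2^n\kappa)+C_\eps\log^2n.
\]
\end{theorem}

For instance, $\dim B(\gamma^n)\ge(\log_2(1/\gamma)-o(1))\,n$ for $1/2\le\gamma<1$. The factor $1+\eps$ cannot be replaced by a number less than $1$, since $B(1)=\emptyset$ by Dirichlet's theorem.

\begin{remark}
For linear forms, the linear law therefore holds for all norms when $\lambda\le1/10$, and fails for the max norm when $\lambda/\log^2n\to\infty$. This locates its range of uniform validity up to a factor of order $\log^2n$. We do not find the exact threshold, and we prove no lower bound matching Theorem \ref{thmB} for intermediate $\kappa$. The restriction $\lambda\le cd/\log d$ comes only from the range of \eqref{poisson} below.
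\end{remark}

Theorem \ref{thmA} combines Schmidt's Poisson approximation \cite{Sch58} with a spectral gap. We obtain the gap by the $\SL_2\ltimes\R^2$ method \cite{HT}, applied to commuting copies of $\SL_2$ as in Oh \cite{Oh}. The proof occupies Sections \ref{prelim}--\ref{upper}. Theorem \ref{thmB} is proved in Section \ref{cube}.

\section{Hausdorff dimension}
We use three standard facts. Fix $0<r<1$ and $\eps>0$, and let $k$ range over the positive integers.
\begin{itemize}
\item[(D1)] If a probability measure on $Y$ gives mass $O(r^{\gamma k})$ to all balls of radius $r^k$, then $\dim Y\ge\gamma$.
\item[(D2)] If the $\eps r^k$-neighbourhood of $Y\subset\R^a$ has volume $O(r^{\gamma k})$, then $Y$ is empty or $\dim Y\le a-\gamma$.
\item[(D3)] If the fibres of $Y\subset\R^a\times\R^b$ over a subset of $\R^a$ of positive measure have dimension at least $\gamma>0$, then $\dim Y\ge a+\gamma$ \cite[2.10.25]{Fed}.
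\end{itemize}

\section{Heuristic argument}
This section is not used in the proofs. As one zooms in on a matrix, new solutions appear at rate $\lambda$ per unit of logarithmic scale. If they formed a Poisson process, a proportion $e^{-\lambda t}$ of the matrices would survive to scale $e^{-t}$, giving codimension $\lambda$.

Correlations in the space of lattices decay at rate $\min(m,n)/2$. When $\lambda$ is much larger than this, it may be cheaper to survive by staying in an atypical region. For the max norm there is such a region. Confining a lattice to well spaced layers parallel to a face of the cube halves the expected number of its points in the cube, and costs about one dimension. This suggests codimension $\log_2\lambda$.

\section{Preliminaries and notation}\label{prelim}

\subsection{Homogeneous dynamics}
Let $\Omega$ be the space of unimodular lattices in $\R^d$, with Haar probability $\PP$ and expectation $\EE$. Put
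\[
F(p,q)=\|p\|^m\|q\|^n,\quad u_A(p,q)=(p-Aq,q),\quad g_t(p,q)=(e^{tn/d}p,e^{-tm/d}q).
\]
Then $F\circ g_t=F$ and $g_tu_Ag_{-t}=u_{e^tA}$. Let $G^-\subset\SL_d(\R)$ be the group of block lower triangular matrices. For $\Lambda\in\Omega$, let $B_\Lambda(\kappa)$ be the set of $A$ such that $\|q\|$ is bounded on $u_A\Lambda\cap\{F\le\kappa\}$. Thus $B(\kappa)=B_{\Z^d}(\kappa)$.

The following is a standard use of equidistribution; compare \cite{Kle}.

\begin{lemma}\label{transfer}
If $\kappa'<\kappa$ and $\Lambda\in\Omega$, then $\dim B(\kappa')\ge\dim B_\Lambda(\kappa)$.
\end{lemma}
\begin{proof}
The lattices $g_tu_A\Z^d$ are dense in $\Omega$ \cite{KM}. So there are $h$ arbitrarily close to the identity for which $B_{h\Lambda}(\kappa')$ is an affine image of $B(\kappa')$. For $A$ in a fixed ball, write $u_{A'}h=h_Au_A$, where $h_A\in G^-$ is close to the identity and $A\mapsto A'$ is a diffeomorphism onto its image. If $F(p,q)\le\kappa'$ and $q$ is large, then $F(h_A^{-1}(p,q))\le\kappa$. Hence $A\in B_\Lambda(\kappa)$ implies $A'\in B_{h\Lambda}(\kappa')$. Now let the ball grow.
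\end{proof}

\subsection{Parameters}
Until the end of Section \ref{upper}, all constants are absolute unless we say otherwise. Rescale the norms so that $\kappa=1$; this does not change $\lambda$. Let $s\ge C_0\log d$, and put
\[
\ell=\lceil10\lambda\rceil,\quad g=g_s,\quad \rho=e^{-s/40},\quad\omega=C_1d^2\rho,\quad\beta=e^{-\lambda s},\quad\sigma=e^{-0.45\ell s}.
\]
Here $C_1$ is large, and $C_0$ is large in terms of $C_1$. Note that $\ell\le\min(m,n)$ and $\sigma\beta^{-4}\le e^{-\ell s/20}$.

Use coordinates with respect to Auerbach bases of $\R^m$ and $\R^n$. Writing $|\cdot|$ for the max norm, we then have $|p|\le\|p\|\le\sum|p_j|$, and likewise for $q$. Let $H\cong\SL_2(\R)^\ell$ act on the coordinate pairs $(p_j,q_j)$, $j\le\ell$. For $\alpha,b\in\R^\ell$, let $u_\alpha$ and $u_b^-$ be the elements $p_j\mapsto p_j-\alpha_jq_j$ and $q_j\mapsto q_j+b_jp_j$. Let $O_r\subset H$ consist of the elements all of whose components have the form $\left(\begin{smallmatrix}a&0\\ b&1/a\end{smallmatrix}\right)$ with $|\log a|,|b|\le r$. For $f\ge0$ on $\Omega$, put
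\[
f^{(r)}(x)=\sup_{h\in O_r}f(hx),\qquad f_{(r)}(x)=\inf_{h\in O_r}f(hx),\qquad f^*=f^{(\rho)}.
\]
These functions are universally measurable when $f$ is Borel.

For integers $|i|\le10$, let
\[
S_i=\{(p,q):F(p,q)\le e^{i\omega},\ e^{-i\omega}\le\|q\|\le e^{i\omega+sm/d}\},
\]
and let $E_i\subset\Omega$ be the set of lattices with no primitive vector in $S_i$. Define
\begin{gather*}
\LL_if(x)=\frac{e^{-i\omega}}{(2\rho)^\ell}\int_{|\alpha|\le\rho e^{-i\omega}}1_{E_i}(u_\alpha x)f(gu_\alpha x)\,d\alpha,\qquad\phi_i=\LL_i1,\\
\mathcal Pf(x)=\frac2{(2\rho)^\ell}\int_{|\alpha|\le2\rho}f(gu_\alpha x)\,d\alpha.
\end{gather*}
On nonnegative functions, $\LL_{i+1}\le\LL_i\le\mathcal P$.

\begin{lemma}\label{perturb}
Let $|i|\le9$.
\begin{itemize}
\item[(i)] If $h\in O_{4\rho}$, or if $h=u_\alpha$ with $|\alpha|\le4\rho e^{-s}$, then $E_{i+1}\subset hE_i\subset E_{i-1}$.
\item[(ii)] If $f\ge0$, $r\le2\rho$ and $h\in O_r$, then
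$\LL_{i+1}f_{(2r)}(x)\le\LL_if(hx)\le\LL_{i-1}f^{(2r)}(x)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) On each $S_i$ we have $\|p\|\le2\|q\|$, so an element of $O_{4\rho}$ changes $\|p\|$ and $\|q\|$ by factors $1+O(d\rho)$. We also have $\|q\|\le2e^s\|q\|^{-n/m}$, so $u_\alpha$ moves $p$ by $O(d\rho)\|q\|^{-n/m}$. In both cases $h^{\pm1}$ maps each of the sets $S_i$ into the next.

(ii) In each component, $u_\alpha h=h'u_{\alpha'}$, where $h'$ has entries $a'=a-\alpha b$ and $b'=b$, and $\alpha'=\alpha/(aa')$. Both $h'$ and $gh'g^{-1}$ lie in $O_{2r}$. The map $\alpha\mapsto\alpha'$ fixes $0$ and has derivative $a'^{-2}=1+O(\rho)$. Change variables and apply (i).
\end{proof}

\section{Lattice estimates}

For a symmetric Borel set $S\subset\R^d$, let $N(S)$ count the pairs $\pm v$ of primitive lattice vectors in $S$, and let $w(S)=\vol(S)/2\zeta(d)$. Since $d\ge3$, the formulas of Siegel and Rogers \cite{Rog} give
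\begin{equation}\label{rogers}
\EE N(S)=w(S),\qquad\operatorname{Cov}(N(S),N(S'))=w(S\cap S').
\end{equation}
In particular $|\PP(N(S)=0)-e^{-w(S)}|\le w(S)^2/2$.

Schmidt \cite{Sch58} proved that a Borel set of volume $V\le cd$, disjoint from its negative, contains no lattice point with probability $e^{-V}+O(e^{-cd})$; see \cite{Kla} for a recent extension. The expected number of imprimitive points in such a set is $O(d2^{-d})$. So for some $c_1>0$,
\begin{equation}\label{poisson}
\PP(N(S)=0)=e^{-w(S)}+O(e^{-2c_1d})\qquad\text{if }w(S)\le6c_1d.
\end{equation}
Put $\Delta=\min\{(\lambda s)^2,e^{-c_1d}\}$ if $\lambda s\le c_1d$, and $\Delta=(\lambda s)^2$ otherwise. Direct integration gives
\begin{equation}\label{volume}
w(S_i)=\lambda e^{i\omega}(s+2i\omega d/m)=\lambda s+O(e^{-s/50}).
\end{equation}

\subsection{An approximate eigenfunction}
\begin{lemma}\label{eigen}
There are numbers $\beta_\pm=\beta(1\pm Ce^{-s/50})$ and a function $0\le\eta\le C$ with $\EE\eta\le C(\Delta+\sigma)$ such that for all $i,i'$,
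\[
\beta_-\phi_i-\eta\le\LL_i\phi_{i'}\le\beta_+\phi_i+\eta.
\]
\end{lemma}
\begin{proof}
Fix $i,i'$. Let $\avg$ denote the average over $(\alpha,\alpha_1)$ in the cubes defining $\LL_i$ and $\LL_{i'}$. Put
\begin{gather*}
U=u_{-\alpha}S_i,\qquad U'=u_{-\alpha}(g^{-1}u_{-\alpha_1}S_{i'}\setminus S_i),\\
Y=1_{N(U)=0}\big(1_{N(U')=0}-e^{-w(U')}\big).
\end{gather*}
On $g^{-1}u_{-\alpha_1}S_{i'}$ we have $\|q\|\ge e^{sm/d-10\omega}$. The part of $S_i$ where this holds has $w$-measure $O(\lambda d\omega)$. So $w(U')=\lambda s+O(e^{-s/50})$, and
\[
\LL_i\phi_{i'}=\beta(1+O(e^{-s/50}))\phi_i+O(|\avg Y|).
\]
It remains to show that $\EE|\avg Y|\le C(\Delta+\sigma)$.

Let tildes refer to an independent choice of $(\alpha,\alpha_1)$. We claim that
\begin{equation}\label{overlap}
\avg w\big(U'\cap(\tilde U\cup\tilde U')\big)\le\sigma^2.
\end{equation}
A point of this intersection satisfies $|p_j-\tilde\alpha_jq_j|\le Ce^{-s}\|q\|$ for $j\le\ell$. For a given point, the proportion of such $\tilde\alpha$ is at most
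\[
\prod_{j\le\ell}\min\{1,\ Ce^{-s}\|q\|/(\rho|q_j|)\}.
\]
We integrate this over $u_{-\alpha}g^{-1}u_{-\alpha_1}S_{i'}\supset U'$. The volume of the fibre of that set over $q$ depends only on $\|q\|$. So the mean of the product is its mean for $q$ uniform in the unit ball.

For such $q$, the density of $(q_1,\dots,q_\ell)$ is at most $n^\ell$. Indeed, the central section $q_1=\dots=q_\ell=0$ is the largest one, by Brunn's theorem. Its convex hull with the first $\ell$ basis vectors and their negatives lies in the ball, and has $2^\ell(n-\ell)!/n!$ times its volume. The left side of \eqref{overlap} is therefore at most $2\lambda s(Cdse^{-s}/\rho)^\ell\le\sigma^2$.

Next, with $W=3\lambda s\ge w(U\cup U')$, we have pointwise
\[
|Y+N(U')-w(U')|\le\tbinom{N(U\cup U')}2+WN(U)+W^2/2.
\]
By \eqref{rogers} the right side has mean at most $2W^2$. By \eqref{rogers} and \eqref{overlap}, $\avg(N(U')-w(U'))$ has $L^2$ norm at most $\sigma$. Thus $\EE|\avg Y|\le2W^2+\sigma$.

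Finally, suppose $\lambda s\le c_1d$. The product $Y\tilde Y$ is a combination of four indicators of the form $1_{N(S)=0}$. By \eqref{poisson}, its mean is within $O(e^{-2c_1d})$ of its mean for a Poisson process of intensity $w$. For that process, replace $U'$ by $U'\setminus(\tilde U\cup\tilde U')$. This changes $Y$ by at most $2w(U'\cap(\tilde U\cup\tilde U'))$ in $L^1$, and makes the mean of $Y\tilde Y$ zero by independence. Hence $\EE(\avg Y)^2\le2\sigma^2+Ce^{-2c_1d}$.
\end{proof}

\subsection{Propagation of errors}
\begin{lemma}\label{gap}
For every bounded Borel $f\ge0$ there is a bounded Borel $f_1\ge0$ with
\[
\mathcal Pf\le C^\ell\,\EE f^*+f_1,\qquad\|f_1^*\|_2\le\sigma\|f^*\|_2.
\]
\end{lemma}
\begin{proof}
Let $Qf(x)$ be the average of $f(u_b^-gu_\alpha x)$ over $|\alpha|,|b|\le3\rho$. We first bound $Q$ on $L_0^2(\Omega)$. Let $a=\diag(e^{s/2},e^{-s/2})$. Then $g$ is the product of $(a,\dots,a)\in H$ and an element commuting with $H$. So $Q$ is a unitary operator times $\ell$ operators, each of which averages over $h=u_b^-au_\alpha$ in one factor $\SL_2(\R)$.

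As $d\ge3$, this factor lies in a subgroup $\SL_2(\R)\ltimes\R^2$. By Moore's ergodicity theorem, $\R^2$ fixes no nonzero vector of $L_0^2(\Omega)$. So the spectral measures $\nu_f$ live on $\R^2\setminus\{0\}$, and $\nu_{hf}=h_*\nu_f$. Apply Cauchy--Schwarz with the spectral multiplier $(|h^{-1}y|/|y|)^{1/2}$ and its inverse:
\[
|\langle hf,f'\rangle|^2\le\int\frac{|y|}{|hy|}\,d\nu_f(y)\int\frac{|y|}{|h^{-1}y|}\,d\nu_{f'}(y).
\]
We have $2|hy|\ge\max\{e^{s/2}|y_1-\alpha y_2|,e^{-s/2}|y_2|\}$. Integrating over $\alpha$, we see that the average of $|y|/|hy|$ is at most $C\rho^{-1}se^{-s/2}$. The same holds for $h^{-1}$, by integrating over $b$. Another application of Cauchy--Schwarz gives
\[
\|Q\|_{L^2_0}\le(C\rho^{-1}se^{-s/2})^\ell=(Cse^{-0.475s})^\ell.
\]

The change of variables in Lemma \ref{perturb} shows that $(\mathcal Pf)^*\le C^\ell Qf^{(6\rho)}$. Since $O_{6\rho}$ is covered by $C^\ell$ right translates of $O_\rho$, the $L^1$ and $L^2$ norms of $f^{(6\rho)}$ are at most $C^\ell$ times those of $f^*$. Take $f_1=(\mathcal Pf-C^\ell\EE f^{(6\rho)})_+$.
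\end{proof}

For a large constant $C_2$, put
\[
\Err=e^{-s/50}+C_2^\ell\beta^{-3}\Delta,\qquad t=\beta\Err.
\]

\begin{corollary}\label{repair}
If $f_0\ge0$ is Borel and $f_0^*\le\eta$, then there is a Borel function $R:\Omega\to[0,\infty]$ with $\EE R\le t$ and $\mathcal PR+f_0\le\frac\beta2(R+t)$.
\end{corollary}
\begin{proof}
Iterate Lemma \ref{gap} to get $f_1,f_2,\dots$, and let $R=\sum_{j\ge0}(2/\beta)^{j+1}f_j$. Then $\mathcal PR+f_0\le\frac\beta2R+b$ and $\EE R\le b$, where
\[
b=C^\ell\sum_j(2/\beta)^{j+1}\EE f_j^*\le C'^\ell(\beta^{-1}\Delta+\beta^{-2}\sigma)\le\beta t/2.\qedhere
\]
\end{proof}

\section{Lower bound}\label{lower}

\begin{proposition}\label{proplower}
If $\Err$ is smaller than an absolute constant, then $\codim B(1)\le\lambda+C\Err/s$.
\end{proposition}

\subsection{Sketch of the proof}
We correct $\phi_4$ to a function $\Psi\ge0$ with $\LL_2\Psi\ge\beta'\Psi$, where $\beta'$ is close to $\beta$. Weighting each step by $\Psi$ then gives a measure on surviving trajectories. This treats $\ell$ directions, and (D3) supplies the rest.

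\subsection{The proof}
Let $\beta'=\beta_--t\ge\beta/2$ and $\psi=(\phi_4-t)_+$. For $h\in O_\rho$, Lemmas \ref{perturb} and \ref{eigen} give
\[
\LL_2\psi(hx)\ge\LL_3(\phi_5-t)(x)\ge\beta'\phi_3(x)-\eta(x)\ge\beta'\phi_4(hx)-\eta(x).
\]
So Corollary \ref{repair} applies to $f_0=(\beta'\phi_4-\LL_2\psi)_+$. Let $\Psi=(\psi-R)_+\le1$. Where $\Psi>0$ we have $\phi_4=\psi+t$, and hence
\[
\LL_2\Psi\ge\beta'(\psi+t)-f_0-\mathcal PR\ge\beta'(\psi+t)-\tfrac\beta2(R+t)\ge\beta'\Psi.
\]
By \eqref{rogers}--\eqref{volume}, $\EE\Psi\ge\EE\phi_4-2t\ge\beta(1-C\Err)>0$.

Suppose $\Psi(x_0)>0$. Given $x_j$, choose $\alpha_j$ in the cube defining $\LL_2$, with density proportional to $1_{E_2}(u_\alpha x_j)\Psi(gu_\alpha x_j)$, and put $x_{j+1}=gu_{\alpha_j}x_j$. By telescoping, $(\alpha_0,\dots,\alpha_{k-1})$ has density at most $(2\rho)^{-\ell k}\beta'^{-k}/\Psi(x_0)$.

Let $\alpha_\infty=\sum_je^{-js}\alpha_j$. Integrating over $\alpha_0$ first, we see that $\alpha_\infty$ lies in a given ball of radius $e^{-ks}$ with probability $O(\beta'^{-k}e^{-\ell ks})$, where the constant is independent of $k$ and of the ball. By (D1), the possible values of $\alpha_\infty$ form a set of dimension at least $\ell-\gamma$, where
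\[
\gamma=-s^{-1}\log\beta'\le\lambda+C\Err/s<\ell.
\]
The lattice $g^ju_{\alpha_\infty}x_0$ differs from $u_{\alpha_j}x_j\in E_2$ by some $u_\alpha$ with $|\alpha|\le4\rho e^{-s}$. So it lies in $E_1$ for every $j$.

By Fubini's theorem, there is $\Lambda$ such that $\Psi(u_A\Lambda)>0$ for a set of positive measure of $A$ in a complement to our $\ell$ directions. By (D3), the $A$ with $g^ju_A\Lambda\in E_1$ for all $j\ge0$ form a set of dimension at least $mn-\gamma$. For such $A$, every vector of $u_A\Lambda$ with $F\le e^\omega$ and $\|q\|\ge1$ is a multiple of one of finitely many primitive vectors. So $A\in B_\Lambda(e^\omega)$, unless $u_A\Lambda$ has a nonzero vector with $p=0$. The exceptions have codimension at least $m>\gamma$. Lemma \ref{transfer} finishes the proof.\qed

\section{Upper bound}\label{upper}

\begin{proposition}\label{propupper}
If $\Err$ is smaller than an absolute constant, then $\codim B(1)\ge\lambda-C\Err/s$.
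\end{proposition}

\subsection{The proof}
For $h\in O_\rho$,
\[
\LL_{-2}\phi_{-4}(hx)\le\LL_{-3}\phi_{-5}(x)\le\beta_+\phi_{-3}(x)+\eta(x)\le\beta_+\phi_{-4}(hx)+\eta(x).
\]
Apply Corollary \ref{repair} to $f_0=(\LL_{-2}\phi_{-4}-\beta_+\phi_{-4})_+$. Put $\Psi=\phi_{-4}+t+R$ and $\beta''=\beta_++t$. Since $\LL_{-2}1\le\phi_{-4}$,
\[
\LL_{-2}\Psi\le\beta''\phi_{-4}+f_0+\mathcal PR\le\beta''\Psi.
\]
Hence $\EE\LL_{-2}^k1\le\beta''^k\,\EE\Psi/t$.

Let $Y_k=\{x:g^jx\in E_{-1}\text{ for }0\le j<k\}$. Take $\alpha_0,\dots,\alpha_{k-1}$ in the cube defining $\LL_{-2}$, and put $\alpha=\sum_{j<k}e^{-js}\alpha_j$ and $x_{j+1}=gu_{\alpha_j}x_j$. If $u_\alpha x_0\in Y_k$, then $u_{\alpha_j}x_j\in E_{-2}$ for all $j<k$. By invariance of $\PP$, it follows that $\PP(Y_k)\le\EE\LL_{-2}^k1$.

The set $B(1)$ is covered by countably many affine images of sets
\[
B'=\{A\text{ in a small cube}:g^ju_A\Lambda\in E_0\text{ for all }j\ge0\},\qquad\Lambda\in\Omega.
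\]
Since $S_{-1}$ is compact and lies in the interior of $S_0$, there is $\eps>0$ such that $hu_A\Lambda\in Y_k$ whenever $A$ is within $\eps e^{-ks}$ of $B'$ and $h\in G^-$ is within $\eps$ of the identity. The map $(h,A)\mapsto hu_A\Lambda$ is a local diffeomorphism. So the $\eps e^{-ks}$-neighbourhood of $B'$ has volume $O(\beta''^k)$, with a constant independent of $k$. Now apply (D2).\qed

\subsection{Completion of the proof of Theorem \ref{thmA}}
Suppose first that $\lambda\le c_2/d$, where $c_2$ is small, and take $s=C_0\log(1/\lambda)$. Then $\ell=1$, $\beta\ge1/2$ and $\Err\le C\lambda^2s^2$. The two propositions bound the error by $C\lambda^2\log(1/\lambda)$. For bounded $d$ this proves the theorem, after decreasing $c$.

For large $d$ and any $\lambda$ in the stated range, take $s=c_1d/(2\ell)$. If $c$ is small, then $s\ge C_0\log d$. Also $C_2^\ell\beta^{-3}\le e^{\ell s}=e^{c_1d/2}$, so $\Err\le2e^{-s/50}$. As $\ell\le10(1+\lambda)$, this gives the second bound of the theorem. For $\lambda>c_2/d$, the second bound is $O(\lambda^2)$ and so implies the first.\qed

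\section{The max norm}\label{cube}

In this section $m=1$. Of Sections \ref{prelim}--\ref{upper} we use only Lemma \ref{transfer}, and we reuse letters freely. Fix $0<\eps<1/20$ and put $\tau=e^\eps$. Constants may now depend on $\eps$. We use the transference bound \cite{Ban}: the covering radius of a Euclidean lattice of rank $r$ is at most $r/2$ divided by the first minimum of its dual.

\subsection{Sketch of the proof}
We choose linear forms on a lattice one at a time, each close to a coordinate function. Prescribing lattice vectors in this way is in the spirit of Davenport \cite{Dav} and Roy \cite{Roy}. Congruences between the forms force the last $j$ of them to vanish on every dangerous vector. This costs $j$ dimensions and gains a factor of nearly $2^j$. The remaining vectors are avoided by a random choice with a time lag, as in Peres--Schlag \cite{PS}.

\subsection{Nested packings of cubes}
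\begin{lemma}\label{chain}
There are $D$ and $C_*\ge1$ such that for every $h\ge1$ there are lattices $G_0\supset\dots\supset G_h=M\Z^D$ in $\R^D$, with $M=C_*\tau^h$, satisfying
\[
|y|\ge\tau^{i+3}\quad(y\in G_i\setminus\{0\},\ i<h),\qquad\prod_{i<h}\covol(\tau^{-i}G_i)\le e^{10\eps Dh}.
\]
\end{lemma}
\begin{proof}
Suppose a lattice has a basis matrix which is triangular for some order of the coordinates, with diagonal entries in $[\varrho,2\varrho]$. Then in the max norm its minimum is at least $\varrho$ and its covering radius is at most $\varrho$.

\textbf{Step 1: A finite chain.} Let $r$ be large and $D=r^6$. Index the coordinates by $(x,y)\in\{1,\dots,r^3\}^2$, and order them by $y-\vartheta x$, where $\vartheta$ increases from just above $0$ to just above $r$. This is an allowable sequence in the sense of \cite{GP}. At each critical slope, the classes of tied points are intervals and get reversed. No pair is exchanged twice.

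We construct matrices $F_0,F_1,\dots$, each lower triangular for the corresponding order and each a right integer multiple of the previous one. Start with the identity. Suppose we have $F_0,\dots,F_k$ and reach a critical slope $\vartheta$. Put $\varrho=\tau^{\lfloor\vartheta\rfloor}$. On a tied class, let $d_1,d_2,\dots$ be the diagonal entries of $F_k$ in the current order. Put $m_0=1$ and
\[
m_u=\max\{m_{u-1},\lceil m_{u-1}\varrho/d_u\rceil\}.
\]
Consider the integer matrix with first row $(m_1,m_2,\dots)$, with $-1$ just below the diagonal, and with zeros elsewhere. Its leading principal minors are the $m_u$. So it factors as $\mathsf L\,\diag(m_u/m_{u-1})\,\mathsf U$, with $\mathsf L$ lower and $\mathsf U$ upper unipotent. Let $\mathsf T$ be the block diagonal matrix with these blocks.

Multiply all of $F_0,\dots,F_k$ on the left by the block diagonal lower unipotent matrix that turns each diagonal block of $F_k$ into $\diag(d_u)\mathsf L^{-1}$. All previous orders agree on each tied class, so every $F_i$ stays triangular with the same diagonal. Now $F_{k+1}=F_k\mathsf T$ is lower triangular for the new order, with diagonal entries $d_um_u/m_{u-1}$.

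If an entry changes, then $m_u>m_{u-1}$ and the new entry lies in $[\varrho,\varrho(1+1/m_{u-1})]$. So all entries lie in $[\varrho,2\varrho]$, and in each class the changed entries, divided by $\varrho$, have product at most $r^3+1$. Entries change only at the $r$ integer slopes, each of which has at most $2r^4$ classes. At the end, let $H_i$ be the lattice corresponding to the order just after slope $i$. Then $H_0\supset\dots\supset H_r$, the minimum of $H_i$ is at least $\tau^i$, its covering radius is at most $\tau^i$, and
\[
\covol(\tau^{-i}H_i)\le(r^3+1)^{2r^5}\le e^{\eps D}.
\]

\textbf{Step 2: Restarting.} The lattice $H_0$ has a unipotent basis matrix $F$, and by integer row operations we may take the entries of $F^{-1}$ in $[-1,1]$. Rounding the columns of $RF$ shows that a lattice of covering radius $\varrho$ contains a lattice $R(I+E)H_0$, where $E$ has operator norm at most $D^2\varrho/R$.

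Let $w=\lceil\eps^{-1}\log(2D^2/\eps)\rceil$, and take $r\ge w^2$. We obtain an infinite chain as follows. For $a$ a multiple of $r+w$, put $G_{a+i}=\tau^a(I+E_a)H_i$ for $0\le i\le r$, where $\|E_a\|\le\eps$, and put $G_{a+i}=G_{a+r+w}$ for $r<i<r+w$. Then $G_i$ has minimum at least $(1-\eps)\tau^i$, and the product in the lemma is at most $e^{3\eps Dh}$.

Rounding once more, $G_{h-1}$ contains a lattice $C\tau^h(I+E)\Z^D$ with $\|E\|\le\eps$. Take this as $G_h$, and apply $\tau^3\frac{1+\eps}{1-\eps}(I+E)^{-1}$ to the whole chain.
\end{proof}

\subsection{The construction}
Let $n$ be large, $h\ge\log^2n$, and $j=hD\le(1-\eps)n$. Put
\[
n'=n-j,\qquad K=n^4,\qquad N=\tau^{n/D},\qquad T=N/M.
\]
Then $T^D=C_*^{-D}\tau^{n'}$ and $e^{cn}\le T\le2^n$.

\begin{proposition}\label{build}
There is a lattice $\Lambda\subset\R^{n+1}$ of covolume at most $2^{n'}e^{10\eps j+C\log^2n}$ such that
\[
\dim\{X\in\R^n:|p-X\cdot q|\,|q|^n>\tfrac14\text{ for all }(p,q)\in\Lambda\text{ with }|q|>1\}\ge n'-C\log n.
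\]
\end{proposition}

Let $e_t$ denote the standard basis vectors, with $t$ read modulo $n$. For $t\ge0$ we shall choose $a_t\in[N/K,2N/K]$ and $x_t\in\R^n$ with $\|x_t\|_2\le1/K$. For $v=(p,q)$, define
\begin{gather*}
q_t=\tau^{-\lfloor t/D\rfloor}q,\qquad p_0=p,\qquad p_{t+1}=N(p_t-x_t\cdot q_t),\qquad|v|_t=\max(|p_t|,|q_t|),\\
z_t(v)=a_t(p_t-x_t\cdot q_t)+e_t\cdot q_t=(a_t/N)p_{t+1}+e_t\cdot q_t.
\end{gather*}
Also put $z_{-1}=p_0/K+e_{-1}\cdot q_{-1}$, and $z_t=e_t\cdot q_t$ for $-j\le t<-1$. With $k=\lfloor t/D\rfloor$ and $k'=\lfloor t'/D\rfloor$, we have
\begin{gather}
|p_t|\le|p_{t+1}|/N+n^{-3}|q_t|,\qquad|v|_{t'}\le\tau^{k-k'}|v|_t\quad(0\le t'\le t),\label{back}\\
|\tau^{k'-k}z_{t'}(v)-e_{t'}\cdot q_t|\le n^{-3}|v|_t\qquad(t'<t).\label{coord}
\end{gather}
Let $Z_k=(z_{kD},\dots,z_{kD+D-1})$ and $\nabla Z_k=Z_k-Z_{k-1}$. Put
\begin{gather*}
L_{k,i}=\{v\in\Lambda:Z_{k-1}(v)=\dots=Z_{k-h+i}(v)=0\},\qquad L_k=L_{k,0},\\
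L^t=\{v\in L_k:z_{t'}(v)=0\text{ for }kD\le t'<t\}.
\end{gather*}
The \emph{free coordinates} at stage $k$ are $p_{kD}$ and $e_u\cdot q_{kD}$ for $kD\le u<kD+n'$. By \eqref{coord}, on $\R L_k$ the norm $|v|_{kD}$ is their max norm.

We also use the Euclidean seminorms
\[
\|v\|_t^2=\tau^{-2t/D}\sum_{u=0}^{n-1}\chi_u^2(e_{t-1+u}\cdot q)^2,\qquad\chi_u=\max\{1,K^3\tau^{-u/2D}\}.
\]
Only $O(\log n)$ of the weights differ from $1$, and $\|v\|_{t+1}\le\tau^{-1/2D}\|v\|_t$. On $\R L^t$ we have $z_{t-1}=0$, so
\begin{equation}\label{norms}
|p_t|\le CK^{-2}\|v\|_t,\qquad c|v|_t\le\|v\|_t\le n^{13}|v|_t.
\end{equation}

Let $P\ge n^{14}$ be the fixed power of $n$ chosen in Lemma \ref{cut} below, and let $J=O(\log n)$ be least with $\tau^J\ge n^3P$. Let $\varrho$ range over $\{\tau^{u/n}:0\le u\le n\}$. Call stage $k$ \emph{good} if the following hold.
\begin{itemize}
\item[(A)] $(\nabla^iZ_{k-1})_{0\le i<h}$ maps $\Lambda$ onto $\prod_{i<h}G_i$.
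\item[(B)] The dual lattice $L_k^*$ has minimum at least $1/P$ in the norm dual to $\|\cdot\|_{kD}$.
\item[(C)] For $0\le i\le J$ and all $\varrho$,
\[
\#\{v\in L_{k,i}\setminus\{0\}:|v|_{kD}\le\varrho\tau^i\}\le\varrho^n(n^{20}M)^{-D}(n^{-20}T)^{iD}.
\]
\end{itemize}

\textbf{Consequences of (A).} Given $Z_{k-1}(v),\dots,Z_{k-u}(v)$, where $u<h$, the vector $Z_{k-1-u}(v)$ lies in a fixed coset of $G_u$. This coset is $G_u$ itself if the given vectors vanish. If $|v|_{kD}\le\tau^{i+1}$, then $|Z_{k-1-u}(v)|<\tau^{u+3+i}$ by \eqref{coord}. Taking $i=0$ and inducting on $u$, we get
\begin{equation}\label{vanish}
v\in\Lambda,\ |v|_{kD}\le\tau\quad\Longrightarrow\quad v\in L_k.
\end{equation}
For general $i$, the vectors counted in (C) lie in at most $(3\tau^i)^{iD}$ cosets of $L_k$.

By \eqref{coord}, the map sending $v$ to its free coordinates and $(\nabla^iZ_{k-1}(v))_{i<h}$ has determinant $\pm(1+o(1))\prod_{i<h}\tau^{(i+1)D}$. So, in the free coordinates and uniformly in $k$,
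\begin{equation}\label{covol}
\covol(\Lambda)=(1+o(1))\,\tau^{-j}\covol(L_k)\prod_{i<h}\covol(\tau^{-i}G_i).
\end{equation}

\textbf{Stage 0.} Put $V_0=2^{n'}\tau^je^{C_3\log^2n}\le4^n$ and
\[
U(i,\varrho)=(3\tau^i)^{iD}(2\varrho\tau^i)^{n'+1}/V_0.
\]
Since $J=O(\log n)$, we can choose $C_3$ so that $n^2U(i,\varrho)$ is at most the right side of (C) for all $i\le J$.

Take a Haar random lattice $\Lambda_1\subset\R^{n'+1}$ of covolume $V_0$, and a uniformly random homomorphism $\varphi:\prod_{i<h}G_i\to\R^{n'+1}/\Lambda_1$. Let $\Lambda$ consist of those $v$ for which $y=(\nabla^iZ_{-1}(v))_{i<h}$ lies in $\prod G_i$ and the free coordinates lie in $\varphi(y)$. Then (A) holds.

The count in (C) has mean at most $U(i,\varrho)$; use Siegel's formula for $y=0$ and the uniformity of $\varphi(y)$ otherwise. So (C) holds with probability $1-o(1)$. By Siegel's formula again, with probability $1-o(1)$ the dual $\Lambda_1^*$ has no nonzero vector of max norm at most $1/n$, and then (B) follows from \eqref{norms}. Fix $\Lambda$ for which stage $0$ is good. By \eqref{covol}, its covolume is as required.

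\subsection{The inductive step}
Suppose that stage $k$ is good, and let $kD\le t<(k+1)D$. By \eqref{back}, \eqref{vanish} and (C), every nonzero $v\in\Lambda$ has $|v|_t>1$. So in the coordinates $(p_t,q_t)$, the dual lattice $\Lambda^*$ has Euclidean covering radius at most $n$.

We require that $\nabla^hZ_k(\Lambda)\subset M\Z^D$. This confines each $z_t$ to a coset of $M\Lambda^*$, and makes $z_t/M$ integral on $L_k$. Choose $z_t$ uniformly among the points of this coset in the convex body
\[
\mathcal D=\{(a,e_t-ax):N/K\le a\le2N/K,\ \|x\|_2\le1/K\}.
\]
This defines $a_t$ and $x_t$. Probabilities involving $z_t$ are conditional on the earlier choices.

The body $\mathcal D$ contains a ball of radius $N/2K^2$. Comparing points with their Voronoi cells gives two facts.
\begin{itemize}
\item[(a)] A coset of a lattice $\Gamma$ of covering radius at most $N/(nK)^2$ has $(1+o(1))\vol(\mathcal D)/\covol(\Gamma)$ points in $\mathcal D$.
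\item[(b)] $\PP(x_t\in Y)$ is at most twice the probability that a uniform point in the ball of radius $1/K+n^6/T$ lies within $n^6/T$ of $Y$.
\end{itemize}
By (b), for every subspace $W\subset\R^n$, every $y$ and every $b\ge1$,
\begin{equation}\label{small}
\PP\big(\|\proj_W(x_t-y)\|_2\le b/N\big)\le(n^{10}b/T)^{\dim W}.
\end{equation}

\begin{lemma}\label{cut}
Let $P$ be a sufficiently large fixed power of $n$, and suppose that $(L^t)^*$ has minimum at least $1/P$ with respect to $\|\cdot\|_t$. Then with probability at least $1/2$, the form $w=z_t/M$ is primitive in $(L^t)^*$, and $(L^t\cap\ker w)^*$ has minimum at least $1/P$ with respect to $\|\cdot\|_{t+1}$.
\end{lemma}
\begin{proof}
Let $L=L^t$ and $\Gamma=L^*$, and let $r\ge\eps n/2$ be their rank. Norms are $\|\cdot\|_t$ and its dual. The constants $c,C$ do not depend on $P$, nor on $\delta$ and $P_0$ below.

By \eqref{norms}, $w=(a_t/M)(\xi_0-\pi x_t)$, where $\|\xi_0\|\le CK^{-2}$ and $\pi$ is a fixed linear map of norm at most $\tau$. In particular $\|w\|\le T$. By \eqref{covol}, and since $L$ is cut out of $L_k$ by fewer than $D$ such forms, $\covol(L)\le n^{Cn}$. By transference, $\Gamma$ has covering radius at most $Cn$. So for $R\ge1$ it has at most $n^{Cn}R^r$ points of norm at most $R$.

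Let $V$ be the span of the vectors of $\Gamma$ shorter than $1/P_0$. Then
\[
n^{-Cn}\le\covol(\Gamma)\le P_0^{-\dim V}(Cn)^r.
\]
Given a small $\delta>0$, we can therefore choose a power $P_0$ of $n$ so that $\dim V\le\delta n$.

Let $W\subset\R L$ be the subspace on which all coordinates of weight greater than $1$ vanish. Then $\dim W\ge r-C\log n$. On $W$ we have $p_t=0$ and $w=-(a_t/M)\,x_t\cdot q_t$. By \eqref{small}, $w$ vanishes on a given subspace $W'\subset W$ with probability at most $(n^{10}/T)^{\dim W'}$.

\emph{Angles.} By (b), with probability at least $3/4$ we have both
\[
\|\proj_Wx_t\|_2\ge c/K\qquad\text{and}\qquad\|\proj_V\pi x_t\|^2\le C\delta/K^2.
\]
The first bound uses $\dim W\ge cn$, and the second is Markov's inequality. For small $\delta$, the angle between $w$ and $V$ then has sine at least $\tau^{-1/2D}$.

\emph{Primitivity.} Let $L'\subset L$ be the annihilator of $V$. We show that $w$ is primitive on $L'$ with probability $1-o(1)$. Since $L'$ is a primitive sublattice of $\Lambda$, divisibility by $u$ on $L'$ confines $z_t$ to a coset of a sublattice of $M\Lambda^*$ of index $u^{r-\dim V}$, containing $uM\Lambda^*$. For $2\le u\le\sqrt T$ this has probability at most $2u^{-r/2}$, by (a).

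If $u>\sqrt T$, then $w|_{L'}$ is a multiple of an integral form of norm at most $\sqrt T$. Such forms lift to vectors of $\Gamma$ of norm at most $\sqrt T+n$, so there are at most $n^{Cn}T^{r/2}$ of them. Each forces $w$ to vanish on a given subspace of $W$ of dimension at least $0.9r$. The total probability is at most $n^{Cn}T^{-0.4r}=o(1)$.

\emph{Short vectors.} The dual of $L\cap\ker w$ is the orthogonal projection of $\Gamma$ along $w$. Assume the two events above, and suppose that some $\xi\in\Gamma\setminus\R w$ has distance less than $\tau^{-1/2D}/P$ from $\R w$. Let $\xi_1,\xi_2$ be a reduced basis of $\Z\xi+\Z w$, a lattice of covolume less than $\tau^{-1/2D}\|w\|/P$.

If $\xi_1\in V$, then $w\in\Z\xi_1\pm\xi_2$ by primitivity on $L'$. The covolume is then $\|w\wedge\xi_1\|\ge\tau^{-1/2D}\|w\|/P$, a contradiction. So $1/P_0\le\|\xi_1\|\le\|\xi_2\|$ and $\|\xi_1\|\|\xi_2\|\le2T/P$. By dyadic decomposition there are at most $n^{Cn}(P_0^2T/P)^r$ such pairs. The form $w$ lies in the span of a given pair with probability at most $(n^{10}/T)^{r-C\log n}\le n^{Cn}T^{-r}$. The total, $n^{Cn}(P_0^2/P)^r$, is $o(1)$ if $P$ is a large enough power of $n$.

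Passing from $\|\cdot\|_t$ to $\|\cdot\|_{t+1}$ multiplies dual norms by at least $\tau^{1/2D}$, which gives the lemma.
\end{proof}

\begin{lemma}\label{step}
With probability at least $2^{-D-1}$, stage $k+1$ is good and there are no $v\in\Lambda$ and $\varrho$ with
\begin{equation}\label{danger}
|q_{kD}|\ge1,\qquad|v|_{kD}\le\varrho,\qquad|p_{(k+1)D}|\le N^D\varrho^{-n}.
\end{equation}
\end{lemma}
\begin{proof}
With probability at least $2^{-D}$, the conclusion of Lemma \ref{cut} holds at all $D$ steps. Assume this for the next three paragraphs. Then $\nabla^hZ_k$, which equals $Z_k$ on $L_k$, maps $L_k$ onto $G_h$. By (A) and the relations $\nabla^iZ_k=\nabla^{i+1}Z_k+\nabla^iZ_{k-1}$, the map $(\nabla^iZ_k)_{i\le h}$ sends $\Lambda$ onto $\prod_{i\le h}G_i$. This gives (A) at stage $k+1$, and also $Z_{k-h}(L_{k+1})=M\Z^D$.

For (B), take a nonzero $\xi\in L_{k+1}^*$. If it is nonzero on $L_k\cap\ker Z_k$, its norm is at least $1/P$ by Lemma \ref{cut}. Otherwise $\xi=y\cdot Z_{k-h}/M$ with $y\in\Z^D\setminus\{0\}$. By \eqref{coord}, $\tau^{-h-1}Z_{k-h}$ is close to the last $D$ free coordinates of stage $k+1$. So by \eqref{norms} the norm of $\xi$ is at least $cn^{-13}\ge1/P$.

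By (B) and transference, $L_{k+1}$ has covering radius at most $CnP$ in the free coordinates. By \eqref{covol}, its covolume is at least $V_0/2$. So each of its cosets has at most $4(2\varrho\tau^J)^{n'+1}/V_0$ points with $|v|_{(k+1)D}\le\varrho\tau^J$. The count in (C) for $i=J$ is thus at most $4U(J,\varrho)$, as required.

It remains to show that the other conditions fail with unconditional probability $o(1)$. Let $i<J$. A vector counted at stage $k+1$ with index $i$ is counted at stage $k$ with index $i+1$, and satisfies $Z_k(v)=0$. If $z_t(v)=0$, then $q\ne0$ and $|p_{t+1}|\le K|q_t|$. By \eqref{small} with $W=\R q$, this has probability at most $n^{14}/T$. By Markov's inequality, (C) fails for a given $(i,\varrho)$ with probability at most $n^{-6D}$.

Finally, by \eqref{vanish} and (C), at most $\varrho^n(n^{20}M)^{-D}$ vectors satisfy the first two conditions of \eqref{danger}. By \eqref{back}, the third implies $|p_{kD+u}|\le2\max(1,N^u\varrho^{-n})$ for $1\le u\le D$. By \eqref{small}, this has probability at most
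\[
(2n^{10}M)^D\prod_{u=1}^D\min\{1,\max(1,N^u\varrho^{-n})/N\}=(2n^{10}M)^D\varrho^{-n},
\]
where we used $1\le\varrho^n\le N^D$. Summing over $v$ and $\varrho$ gives $o(1)$.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Proposition \ref{build}]
At each stage, condition on the event of Lemma \ref{step}. Put $X=\sum_{t\ge0}N^{-t}\tau^{-\lfloor t/D\rfloor}x_t$, so that
\[
|N^t(p-X\cdot q)-p_t|\le2n^{-3}|q_t|.
\]
Suppose that $(p,q)\in\Lambda$, $|q|>1$ and $|p-X\cdot q|\,|q|^n\le1/4$. Choose $k$ with $1<|q_{kD}|\le\tau$, and the least $\varrho\ge|q_{kD}|$. Then $N^{kD}|p-X\cdot q|\le\varrho^{-n}/2$. This implies \eqref{danger}, a contradiction. So $X$ lies in the set of the proposition.

If $X$ lies in a given Euclidean ball of radius $(N^D\tau)^{-k}$, then each $x_t$ with $t<kD$ lies in a ball of radius $2/N$ determined by the earlier choices. By \eqref{small}, this has probability at most $(2^{D+1}(2n^{10}/T)^{nD})^k$. By (D1), the dimension is at least
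\[
\frac{nD\log T-Cn\log n}{(n+1)\log\tau}\ge n'-C'\log n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We may assume that $n$ is large. Rescale $\Lambda$ to be unimodular and apply Lemma \ref{transfer}. For $j=hD$ as above, we get $\codim B(\kappa)\le j+C\log n$ whenever $\kappa<1/(4\covol\Lambda)$, and hence whenever
\[
\log_2(1+2^n\kappa)\le(1-15\eps)j-C\log^2n.
\]
Take the least $j=hD$ with $h\ge\log^2n$ that satisfies this inequality. If $j\le(1-\eps)n$, the bound applies. Otherwise $\codim B(\kappa)\le n\le j/(1-\eps)$. In both cases
\[
\codim B(\kappa)\le\frac{\log_2(1+2^n\kappa)}{(1-\eps)(1-15\eps)}+C\log^2n.
\]
Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
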